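# Critical line and Ising criticality of two-dimensional coherently coupled Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic transition of a two-dimensional coherently coupled Bose gas has so far been located at finite temperature by classical-field simulations in a single box. They suggest a linear shift of the critical point, a mean-field magnetization exponent, and an empirical scaling exponent 3/5. Here we derive the critical line of the infinite quantum gas, by matching Bogoliubov theory to two-dimensional $\varphi^4$ theory. The formula is asymptotically exact at weak coupling, including the constant under the logarithm. It holds from temperatures far below the Rabi energy up to any fixed fraction of the superfluid transition temperature. The shift is not linear but contains a factor $\ln T$, and the transition is of Ising type, with $\beta=1/8$. The classical-field version of the formula reproduces the simulated slope without fitting, and exceeds the quantum result by about 25 to 85 percent. The scaling exponent crosses over from 1/2 in small boxes to 1 in large ones.

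## I. INTRODUCTION

Ultracold gases with internal degrees of freedom combine superfluidity and magnetism in a system whose Hamiltonian is accurately known [1]. The simplest example is a Bose gas with two internal states coupled by a resonant field [2]. When the interspecies repulsion $g_{12}$ exceeds the intraspecies repulsion $g$, the interactions favor a population imbalance, which the Rabi coupling $\Omega$ opposes. Mean-field theory predicts that a gas of density $n$ becomes ferromagnetic at $g_{12}=g+2\Omega/n$ [3]. The associated bifurcation, scaling and hysteresis have been observed [4,5].

Less is known at finite temperature, particularly in two dimensions (2D). The closest earlier work is that of Roy, Ota, Dalfovo and Recati [6], who simulated the stochastic projected Gross-Pitaevskii equation (SGPE) for one box size and one value of $\Omega/gn$. They obtained three static results:

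- a critical line $g_{12}^c(T)=g_{12}^c(0)(1+uT/T_g)$, with $k_BT_g=gn$ and $u\simeq0.056$;
- a magnetization exponent $\beta=1/2$;
- a data collapse $\mathcal Z=T^{a/2}F[(g_{12}-g_{12}^c)/T^a]$ for the magnetization, with a fitted $a\simeq3/5$.

They left the thermodynamic limit open. Later studies have addressed false vacuum decay with the SGPE [7] and the trapped three-dimensional gas in the Hartree-Fock-Bogoliubov-Popov approximation [8]. Results also exist for the ground-state energy beyond mean field [9] and for the Berezinskii-Kosterlitz-Thouless (BKT) transition [10]. We know of no controlled calculation of the thermal ferromagnetic line in 2D.

We provide one here, for the infinite gas with full Bose statistics and any fixed ratio $g_{12}/g>1$. The strategy is an established one: short distances are treated perturbatively, and long distances by a classical field theory whose critical point is known numerically. It has been used for the condensation temperature in three dimensions [11] and for the BKT point [12]. Sachdev developed it for quantum Ising transitions [13], where it also produces a thermal logarithm in 2D (see Ref. [14] for a recent test). In the present problem the magnetization is coupled to a gapless density mode, which changes both the coefficient of the logarithm and the constant that accompanies it.

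We first derive the effective theory and its parameters. We then obtain the critical line, compare it with Ref. [6], and discuss scaling. The derivation is a weak-coupling expansion whose error is fixed by power counting, as in Refs. [11,12]. Its nonperturbative input is the known critical behavior of 2D $\varphi^4$ theory.

## II. UNIFORM COHERENTLY COUPLED GAS AT THE MEAN-FIELD LEVEL

### A. Model

We set $\hbar=m=k_B=1$, so that the coupling constants are dimensionless. The grand-canonical Hamiltonian is

$$
\hat H=\int d^2x\Big[\tfrac12\sum_i\nabla\hat\psi_i^\dagger\!\cdot\!\nabla\hat\psi_i-\mu\hat n-\delta\,\hat s-\Omega(\hat\psi_1^\dagger\hat\psi_2+{\rm h.c.})+\tfrac G2:\!\hat n^2\!:-\tfrac K2:\!\hat s^2\!:\Big]. \tag{1}
$$

Here $\hat n=\hat n_1+\hat n_2$, $\hat s=\hat n_1-\hat n_2$, $G=(g_{12}+g)/2$ and $K=(g_{12}-g)/2$, with $g_{12}>g>0$. This is the model of Ref. [6] after the change $\psi_2\to-\psi_2$. The detuning $\delta$ is used only as a probe. We define

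$$
\kappa=\frac KG,\qquad b=\frac Kg=\frac{\kappa}{1-\kappa},\qquad n_0=\frac\Omega K,\qquad W=Gn_0=\frac\Omega\kappa . \tag{2}
$$

All limits are taken at fixed $\kappa\in(0,1)$.

Contact interactions require a cutoff $\epsilon_\infty$ on the kinetic energy. We express the results through the two-body $T$ matrices at energy $-W$,

$$
g_{ij}=4\pi/\ln[4e^{-2\gamma_E}/(Wa_{ij}^2)],
$$

where $a_{ij}$ are the 2D scattering lengths and $\gamma_E$ is Euler's constant. With the notation $R_B=\ln(2\epsilon_\infty/B)$, the bare constants are $g_{ij}+g_{ij}^2R_W/4\pi+\dots$ To this order,

$$
\Big(\frac\Omega K\Big)_{\rm bare}=n_0-\frac{WR_W}{2\pi},\qquad
\Big(\frac{G\Omega}K\Big)_{\rm bare}=W-\frac{GW}{4\pi}(1-\kappa^2)R_W. \tag{3}
$$

### B. Landau expansion at the transition

We write $\psi_{1,2}=\sqrt{n(1\pm Z)/2}\;e^{i(\theta\pm\phi/2)}$. At $\delta=0$ the classical energy density is

$$
\begin{aligned}
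&\frac{(\nabla n)^2}{8n}+\frac{n(\nabla Z)^2}{8(1-Z^2)}+\frac n2\Big(\nabla\theta+\frac Z2\nabla\phi\Big)^2+\frac n8(1-Z^2)(\nabla\phi)^2\\
&+\frac12(G-KZ^2)n^2-\Omega n\sqrt{1-Z^2}\cos\phi-\mu n .
\end{aligned}\tag{4}
$$

Static fluctuations of $n$ and $\phi$ decay over lengths of order $\Omega^{-1/2}$. Minimizing over these two fields gives the potential

$$
-\frac{(\mu+\Omega\sqrt{1-Z^2})^2}{2(G-KZ^2)}
=-\frac G2\bar n^2+\frac{\bar n}2(\Omega-K\bar n)Z^2+\frac{n_0\Omega}8(1-\kappa)Z^4+\dots, \tag{5}
$$

where $\bar n=(\mu+\Omega)/G$. The mean-field transition occurs at $\bar n=n_0$, and the quartic coefficient is evaluated there. The compressibility of the gas reduces this coefficient by the factor $1-\kappa$ but leaves it positive.

Dividing the energy by $T$, we obtain the action

$$
S=\int d^2x\Big[\frac12(\nabla\varphi)^2+\frac r2\varphi^2+\frac\lambda4\varphi^4+\frac{n_0}{2T}(\nabla\theta)^2\Big], \tag{6}
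$$

with

$$
\varphi=\frac{s}{2\sqrt{n_0T}},\qquad \lambda=8K(1-\kappa)T=8g\kappa T . \tag{7}
$$

At this level $s=n_0Z$ and $r=4K(n_0-\bar n)$. The density and spin branches at the transition are

$$
E_d^2=\epsilon(\epsilon+2W),\qquad E_s^2=\epsilon(\epsilon+2\Omega),\qquad \epsilon=k^2/2. \tag{8}
$$

## III. EFFECTIVE FIELD FORMALISM FOR THE CRITICAL REGION

### A. Separation of scales

Perturbation theory fails for static fluctuations of $\varphi$ with $k^2\lesssim\lambda$. Apart from the static parts of $\varphi$ and $\theta$, all modes have a finite range. For nonzero Matsubara frequencies this range is at most of order $\sqrt\Omega/T$ when $T\lesssim\Omega$, and $T^{-1/2}$ when $T\gg\Omega$. These modes and the static $n$ and $\phi$ therefore all have a range of order $1/Q$ or less, where $Q^2=\Omega T^2/(T^2+\Omega^2)$. The ratio of the two scales is

$$
\frac{\lambda}{Q^2}=8(1-\kappa)\eta,\qquad \eta=\frac T{n_0}+\frac{K\Omega}T . \tag{9}
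$$

Our small parameter is $\eta$. The condition $\eta\ll1$ means $K\Omega\ll T\ll\Omega/K$, a range that widens without bound at weak coupling.

We integrate out the short-range modes, together with all momenta above an auxiliary scale $\Lambda$ such that $\lambda\ll\Lambda^2\ll Q^2$. Powers of $\Lambda$ cancel between the two sides of this division and will be dropped. The result is a local action for $\varphi$ and $\nabla\theta$. It is even in $\varphi$ by exchange symmetry, even in $\theta$ by time reversal, and rotationally invariant.

The size of its terms follows from counting fields and loops. By Eq. (4), each additional pair of normalized fields, $\varphi$ or $\sqrt{n_0/T}\,\theta$, brings a factor $T/n_0$. A loop brings $T/n_0$ or $K$ at the healing length, and $\lambda/Q^2$ at the scale $Q$. All these factors are $O(\eta)$. A term with $p$ fields and $q$ gradients, where $p+q\ge4$, thus has a coefficient of order at most $Q^{2-q}\eta^{p/2-1}$. At $k^2\sim\lambda$ its size relative to Eq. (6) is $\eta^{(p+q)/2-2}$.

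Since $p$ and $q$ are even, every term omitted from Eq. (6) is suppressed by at least one power of $\eta$. The same holds for loop corrections to $\lambda$ and to the gradient terms. Only $r$ and the field-independent term, which enters the density, are needed to one loop. The first neglected contributions have two loops and at most two logarithms. They change $r$ by $O(\lambda\eta\ell^2)$ and $n$ by $O(T\eta\ell^2)$, where

$$
\ell=\ln[(1+\Omega/T)/\eta].
$$

For $T\gg\Omega$ there is another large logarithm, $\ln(T/\Omega)$, which comes from the classical modes with $\Omega\ll\epsilon\ll T$. It does not spoil this estimate. The only ultraviolet-divergent subdiagram of the classical 2D theory is the tadpole, whose divergent part is independent of momentum and equal for the two species. It only shifts $\mu$ and $n$ additively. We expand around $n_0=\Omega/K$, rather than around the total density, and treat the displacement of $\mu$ as a counterterm. This logarithm is then contained entirely in the one-loop result.

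### B. Matching to Bogoliubov theory

To determine $r$ we compare the grand potentials of the two theories in a uniform state of magnetization $Z$, maintained by the detuning. At the mean-field critical point $\delta=O(Z^3)$. The term of order $Z^2$ is therefore unaffected by higher-order redefinitions of $\varphi$.

Stationarity with respect to $n$ at fixed $s$ gives $Gn=\mu+\Omega_Z$, with $\Omega_Z=\Omega/\sqrt{1-Z^2}$. For $\psi_i=\sqrt{n_i}+(u_i+iv_i)/\sqrt2$, the quadratic Hamiltonian is $\frac12u\mathsf Au+\frac12v\mathsf Bv$. After $\mu$ and $\delta$ are eliminated with the stationary equations,

$$
\mathsf B_{ii}=\epsilon+\Omega\sqrt{n_{3-i}/n_i},\qquad \mathsf B_{12}=-\Omega,\qquad \mathsf A_{ij}=\mathsf B_{ij}+2g_{ij}\sqrt{n_in_j}.
$$

In the basis parallel (0) and perpendicular (1) to $(\sqrt{n_1},\sqrt{n_2})$, one has $\mathsf B={\rm diag}(\epsilon,\epsilon+2\Omega_Z)$ and

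$$
\begin{aligned}
\mathsf A_{00}&=\epsilon+2n(G-KZ^2),\\
\mathsf A_{11}&=\epsilon+2\Omega_Z-2Kn(1-Z^2),\\
\mathsf A_{01}&=2KnZ\sqrt{1-Z^2}.
\end{aligned}\tag{10}
$$

The one-loop grand potential per unit area is

$$
\begin{aligned}
\Phi_1&=\int_k\Big[\frac T2\sum_{\omega}\ln D-\Big(\epsilon+\Omega_Z+\frac{gn}2\Big)\Big],\\
D&=(\omega^2+\epsilon\mathsf A_{00})\big[\omega^2+(\epsilon+2\Omega_Z)\mathsf A_{11}\big]-\epsilon(\epsilon+2\Omega_Z)\mathsf A_{01}^2 .
\end{aligned}\tag{11}
$$

Here $\int_k=\int d\epsilon/2\pi$, $\omega\in2\pi T\mathbb Z$ and $D=\det(\omega^2+\mathsf{BA})$. The subtracted term equals ${\rm tr}(\mathsf A+\mathsf B)/4$ and implements normal ordering. The Bogoliubov grand potential requires only a quasicondensate [15].

At $\bar n=n_0$ we have $n=n_0(1+\kappa Z^2/2)$ to order $Z^2$, and hence

$$
\mathsf A_{00}=\epsilon+2W-\Omega Z^2,\qquad \mathsf A_{11}=\epsilon+(3-\kappa)\Omega Z^2,\qquad \mathsf A_{01}^2=4\Omega^2Z^2. \tag{12}
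$$

For $\omega=0$ and $k<\Lambda$, the only factor of $D$ that cannot be expanded in $Z^2$ is

$$
\mathsf A_{11}-\frac{\mathsf A_{01}^2}{\mathsf A_{00}}\simeq\epsilon+3(1-\kappa)\Omega Z^2=\frac12(k^2+3\lambda\varphi^2).
$$

This is the one-loop determinant of Eq. (6), so it drops out of the comparison. For the remaining modes, the term of order $Z^2$ in $\ln D$ is

$$
\Omega Z^2\Big[-\frac{\epsilon}{\omega^2+E_d^2}+\frac{\epsilon+(3-\kappa)(\epsilon+2\Omega)}{\omega^2+E_s^2}-\frac{4\Omega\,\epsilon(\epsilon+2\Omega)}{(\omega^2+E_d^2)(\omega^2+E_s^2)}\Big]. \tag{13}
$$

We split the last fraction using $E_d^2-E_s^2=2\epsilon\Omega/b$, and perform the frequency sums with

$$
P_j=T\sum_\omega\frac1{\omega^2+E_j^2}=\frac{\coth(E_j/2T)}{2E_j},\qquad j=d,s.
$$

The contribution to $\Phi_1$ is $\Omega Z^2X/2$, where

$$
X=\int_{k>\Lambda}\Big\{[(2b-1)\epsilon+4b\Omega]P_d+[(4-\kappa-2b)\epsilon+2(3-\kappa-2b)\Omega]P_s-\frac{3-\kappa}2\Big\}. \tag{14}
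$$

The same modes contribute $Y=-\partial_\mu\Phi_1$ to the density. At $Z=0$, Eq. (10) gives $\partial_\mu E_d^2=2\epsilon$ and $\partial_\mu E_s^2=-2\kappa(\epsilon+2\Omega)$, so that

$$
Y=\int_{k>\Lambda}\Big\{-\epsilon P_d+\kappa(\epsilon+2\Omega)P_s+\frac{1-\kappa}2\Big\}. \tag{15}
$$

The mass term of Eq. (6) corresponds to the energy density $rn_0Z^2/8$. The field $\varphi$ contributes $-\frac T2(\partial_\mu r)\langle\varphi^2\rangle$ to the density, with $\partial_\mu r=-4\kappa$. The matching conditions are thus

$$
r=4K(n_0-\bar n+X),\qquad n=\bar n+Y+2\kappa T\langle\varphi^2\rangle , \tag{16}
$$

with bare couplings in $n_0$ and $\bar n$.

Only two integrals are needed. For $E^2=\epsilon(\epsilon+2B)$ we write $P=1/2E+1/[E(e^{E/T}-1)]$. The first part is elementary, and in the second we substitute $d\epsilon=E\,dE/\sqrt{B^2+E^2}$. This gives

$$
\begin{aligned}
2\pi\int_{k>\Lambda}\epsilon P&=\tfrac12(\epsilon_\infty+B-BR_B)+TJ(B/T),\\
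2\pi\int_{k>\Lambda}P&=\tfrac12R_B+\frac TB\Big[\frac12\ln\frac{T^2}{B\Lambda^2}-J(B/T)\Big],
\end{aligned}\tag{17}
$$

where

$$
J(y)=\int_0^\infty\frac{dz}{e^z-1}\Big(1-\frac y{\sqrt{y^2+z^2}}\Big). \tag{18}
$$

For large $y$, $J\simeq\zeta(3)/y^2$. For small $y$, $J=-\ln2y+\frac y2[\ln(4\pi/y)-\gamma_E]+y^2/12+\dots$

We now set $J_d=J(W/T)$ and $J_s=J(\Omega/T)$, and use the identities $b(1-\kappa)=\kappa$ and $bW=(1+b)\Omega$. The terms linear in $\epsilon_\infty$ cancel, leaving

$$
\begin{aligned}
2\pi X&=\frac W2\big[(1-\kappa^2)R_W+q_\mu\big]+T\Big[3(1-\kappa)\ln\frac{T^2}{\Omega\Lambda^2}+C\Big],\\
2\pi Y&=\frac W2\big[(1+\kappa^2)R_W+\kappa^2-1-\kappa^2\ln\kappa\big]+T\Big[\kappa\ln\frac{T^2}{\Omega\Lambda^2}-J_d-\kappa J_s\Big],
\end{aligned}\tag{19}
$$

with

$$
\begin{aligned}
q_\mu&=6\kappa-\kappa^2-1-\kappa(2-\kappa-2b)\ln\kappa,\\
C&=2b\kappa\ln\kappa+(2b-1-4b\kappa)J_d+(2b-2+\kappa)J_s .
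\end{aligned}\tag{20}
$$

### C. Nonperturbative sector

Normal ordering makes 2D $\varphi^4$ theory finite. We define a mass $M$, a dimensionless coupling $f=\lambda/M^2$ and a function $w(f)$ by

$$
r=M^2-\frac{3\lambda}{4\pi}\ln\frac{\Lambda^2}{M^2},\qquad
\langle\varphi^2\rangle=\frac1{4\pi}\ln\frac{\Lambda^2}{M^2}+w(f). \tag{21}
$$

Each real $r$ corresponds to exactly one $M^2>0$. The theory has a continuous transition in the 2D Ising class, with order for $f>f_c$. Monte Carlo and tensor-network calculations have determined this point [16,17], and we use the value of Ref. [17],

$$
f_c\simeq11.09 .
$$

The critical density also involves the universal number $w_c=w(f_c)$, for which we know of no precise determination. A Gaussian trial state [18] with squared mass $zM^2$ gives $1+z/2=(3f/4\pi)\ln z$ and $w=z/2f-(\ln z)/4\pi$. At $f_c$ the larger root is $z\simeq10.4$, so that $w_c\approx0.28$. This estimate is uncontrolled, and we use it only in Table I.

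## IV. EQUILIBRIUM PROPERTIES ALONG THE CRITICAL LINE

### A. Position of the critical point at finite temperature

We insert Eqs. (19) and (21) into Eq. (16) and set $M^2=\lambda/f_c$. The scale $\Lambda$ cancels. The terms in $R_W$ cancel against Eq. (3). We obtain our main result:

$$
\boxed{\begin{aligned}
\mu_c&=gn_0+\frac{GW}{4\pi}\,q_\mu+\frac{GT}{2\pi}\big[\Theta_\mu+O(\eta\ell^2)\big],\\[2pt]
n_c&=\frac{2\Omega}{g_{12}-g}+\frac W{2\pi}\,q_n+\frac T{2\pi}\big[\Theta_n+O(\eta\ell^2)\big].
\end{aligned}}\tag{22}
$$

Here $q_\mu$ and $C$ are given in Eq. (20), and

$$
\begin{aligned}
q_n&=3\kappa-1-\kappa(1-b)\ln\kappa,\\
\Theta_\mu&=(1-\kappa)\Big(3\mathcal L-\frac{4\pi}{f_c}\Big)+C,\\
\Theta_n&=\Theta_\mu+\kappa(\mathcal L+4\pi w_c)-J_d-\kappa J_s,\\
\mathcal L&=\ln\frac{f_cT}{8g\kappa\Omega}.
\end{aligned}\tag{23}
$$

The gas is ferromagnetic for $\mu>\mu_c$. The three terms in each line of Eq. (22) are the mean-field value, the zero-point shift and the thermal shift. The critical chemical potential does not involve $w_c$ and is fully explicit. At fixed density, the critical coupling solves

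$$
g_{12}^c=g+\frac{2\Omega}{n-(Wq_n+T\Theta_n)/2\pi}. \tag{24}
$$

*Low temperature.* For $K\Omega\ll T\ll\Omega$, both $J_d$ and $J_s$ are $O(T^2/\Omega^2)$. The thermal part of the shift becomes

$$
\Delta g_{12}^c\simeq\frac{\Omega T}{\pi n^2}\Big[(3-2\kappa)\ln\frac{f_cT}{8g\kappa\Omega}+2b\kappa\ln\kappa-\frac{4\pi(1-\kappa)}{f_c}+4\pi\kappa w_c\Big]. \tag{25}
$$

The line thus has no constant slope. The coefficient $3-2\kappa$ reduces to the value 3 of an isolated Ising field only in the incompressible limit $\kappa\to0$.

*High temperature.* For $\Omega\ll T\ll n_0$, the small-$y$ form of $J$ gives

$$
\Theta_n=2\ln\frac1g+(1-2\kappa)\ln\frac{n_0}T+O(1).
$$

Let $T_0=\pi n/\ln(1/g)$. To leading logarithmic accuracy this is the BKT temperature for a density $n/2$ per component [12]. If $g\to0$ at fixed $T/T_0<1$, then $\eta\sim1/\ln(1/g)\to0$ and Eq. (22) still applies. The critical Rabi coupling then obeys

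$$
\frac{2\Omega_c}{(g_{12}-g)n}\longrightarrow1-\frac T{T_0}. \tag{26}
$$

Equation (22) therefore remains controlled when the thermal shift is as large as the mean-field value itself.

### B. Critical line of the classical field

The stationary state of the SGPE is the classical Gibbs distribution of the modes below a cutoff $\epsilon_{\rm cut}$, which we take to act on the kinetic energy. The calculation of Sec. III carries over with $P_j=T/E_j^2$, without the ordering constants and without coupling renormalization. The integrand of $X+Y$ reduces to

$$
T\Big[\frac{3-2\kappa}\epsilon+\frac1{\epsilon+2\Omega}-\frac{2(1-\kappa)}{\epsilon+2W}\Big]. \tag{27}
$$

Equation (24) then holds with $q_n=0$ and with $\Theta_n$ replaced by

$$
\begin{aligned}
\Theta_{\rm cl}={}&(3-2\kappa)\ln\frac{f_c\epsilon_{\rm cut}}{4g\kappa T}+\ln\Big(1+\frac{\epsilon_{\rm cut}}{2\Omega}\Big)-2(1-\kappa)\ln\Big(1+\frac{\epsilon_{\rm cut}}{2W}\Big)\\
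&-\frac{4\pi(1-\kappa)}{f_c}+4\pi\kappa w_c .
\end{aligned}\tag{28}
$$

For $\epsilon_{\rm cut}\gtrsim\Omega$, the error in $\Theta_{\rm cl}$ vanishes with $T/n_0$. There are no quantum modes, so the result extends to $T\to0$. The critical line of the infinite SGPE system starts as $T\ln(1/T)$, with infinite initial slope.

Reference [6] uses $g\simeq0.0953$, $\Omega=0.1gn$ and $\epsilon_{\rm cut}=\mu+T\ln2$, where $\mu\simeq gn$. Table I lists the apparent slope

$$
u_{\rm eff}=\frac{T_g}{T}\Big(\frac{g_{12}^c}{g+2\Omega/n}-1\Big)
$$

that follows from Eq. (24) for these parameters.

**TABLE I.** Analytical predictions for the parameters of Ref. [6], with $\kappa$ evaluated at $g_{12}^c$. The zero-point term $q_n$ is omitted to isolate the thermal shift. Here $\eta$ lies between 0.02 and 0.07. Changing $w_c$ by $\pm0.3$ changes the entries by about 3% or less.

| $T/T_g$ | $\Theta_{\rm cl}$ | $u_{\rm eff}$, classical field | $\Theta_n$ | $u_{\rm eff}$, quantum gas |
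|---|---|---|---|---|
| 0.1 | 23.2 | 0.061 | 12.8 | 0.033 |
| 0.3 | 20.2 | 0.056 | 14.6 | 0.040 |
| 0.6 | 18.4 | 0.056 | 15.2 | 0.045 |

The classical values agree with the fitted $u\simeq0.056$. They also explain why the data look linear: in this interval the decrease of the logarithm is compensated by the denominator of Eq. (24). The agreement is meaningful only to within the finite-size rounding of the simulation. Its scale in $g_{12}$ is $\sqrt\lambda/2nL$ for a box of side $L$, or 10 to 20% of the shift.

The classical shift exceeds the quantum one by a factor between 1.26 and 1.84. The reason is that for $T<gn$ the cutoff retains Bogoliubov modes with $E\gg T$, whose classical occupation $T/E$ is too large.

### C. Universal scaling in the critical region

*Universality class.* The terms omitted from Eq. (6) are small at $k^2\sim\lambda$. We must check that they do not grow at longer distances.

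- Terms containing only $\varphi$ merely displace the critical point, because the Ising fixed point has a single relevant even operator.
- The leading coupling to the phase is $\varphi^2(\nabla\theta)^2$. Its scaling dimension is $1+2>2$, so it is irrelevant.
- Vortices have dimension $\pi n_0/T\gg2$ and are also irrelevant.

The transition is therefore continuous and in the 2D Ising class. The symmetries that forbid a term $\varphi\,\partial_x\theta$ are essential here. In spin-orbit coupled gases, by contrast, Ising criticality can deconfine vortices [19].

*Equation of state.* Repeating the substitution of Sec. IV A at a general $f$ gives

$$
\begin{aligned}
\mu-\mu_c&=\frac{gT}{2\pi}\Big[3\ln\frac f{f_c}+\frac{4\pi}{f_c}-\frac{4\pi}f\Big],\\
n-n_c&=\frac{\mu-\mu_c}G+\frac{\kappa T}{2\pi}\Big[\ln\frac f{f_c}+4\pi\big(w(f)-w_c\big)\Big].
\end{aligned}\tag{29}
$$

Both right-hand sides increase with $f$, since $\langle\varphi^2\rangle$ increases as $r$ decreases. Hence, at given $\kappa$, $f$ is a function of the single variable

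$$
\tau=\frac{n-n_c}T\simeq\frac{n_0^2}{2\Omega}\,\frac{g_{12}-g_{12}^c}T . \tag{30}
$$

The spontaneous magnetization vanishes as $\mathcal Z\propto(\mu-\mu_c)^{1/8}$. The function $w$ has the singularity of the Ising energy, $w-w_c\propto(f-f_c)\ln(1/|f-f_c|)$. By Eq. (29), the compressibility $\partial n/\partial\mu$ diverges logarithmically on the critical line. When the density is the control variable, the same singularity leads to a logarithmic Fisher renormalization [20],

$$
\mathcal Z\propto\Big[\frac{\tau}{\ln(1/\tau)}\Big]^{1/8},\qquad\tau\to0^+ . \tag{31}
$$

The exponent 1/2 applies only for $\tau\gg1$, where $\langle\varphi\rangle^2\simeq\tau/2$.

*Finite boxes.* In a periodic box with $L\gg1/Q$ the matching is unchanged. Equation (6) then depends on one more dimensionless number, $\lambda L^2$. By Eq. (7), the grand-canonical moments of the global imbalance $Z=(N_1-N_2)/N$ obey

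$$
\langle|Z|^p\rangle=\Big(\frac{4n_0T}{n^2}\Big)^{p/2}F_p(\tau,\lambda L^2;\kappa), \tag{32}
$$

where the functions $F_p$ are determined by $\varphi^4$ theory. For $T\ll T_0$, where $n_0\simeq n$, this two-variable law takes the one-variable form used in Ref. [6] in two limits.

For $\lambda L^2\to\infty$, Eqs. (30) and (32) give $\mathcal Z=T^{1/2}F[(g_{12}-g_{12}^c)/T]$, that is, $a=1$.

For $\lambda L^2\to0$, only the uniform mode is nonperturbative [21]. With $\varphi=(\lambda L^2)^{-1/4}y$, its weight is $\exp(-\rho y^2/2-y^4/4)$. Here $\rho=r_LL/\sqrt\lambda$, and $r_L$ is $r$ plus the tadpole of the nonuniform modes. Equations (7) and (16) give, to leading order,

$$
Z=\Big[\frac{2T}{(1-\kappa)N\Omega}\Big]^{1/4}y,\qquad
\frac{\tau\sqrt{\lambda L^2}}2=-(1-\kappa)\rho+\kappa\langle y^2\rangle_\rho . \tag{33}
$$

Since $\tau\sqrt\lambda\propto(g_{12}-g_{12}^c)/T^{1/2}$, both the magnetization and its variance now scale with $a=1/2$.

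For the $10^4$ atoms of Ref. [6], $\lambda L^2$ runs from 7 to 47, so $ML$ at criticality runs from 0.8 to 2.1. The simulated box lies between the two limits. This is consistent with an effective exponent near 3/5, and with the absence of a visible Ising regime.

### D. Tests of the matching

The cancellation of $\Lambda$ and $R_W$ in Eq. (22) already checks the infrared and ultraviolet ends of Eqs. (14) and (15). Three further limits can be derived independently.

*Hartree-Fock limit.* For $T\gg W$, the coefficients of $(T/2\pi)\ln T$ in $GX$ and $X+Y$ are $G(3-\kappa)=2g+g_{12}$ and 2, respectively. These are the Hartree-Fock shift and the density of two ideal thermal clouds.

*Nonlinear sigma model.* For $\kappa\to0$ and $\Omega\ll\epsilon\ll W$, the classical field is confined to a three-sphere. A shell of modes multiplies a spherical harmonic of degree $l$ by $1-l(l+2)(T/8\pi n)\,d\ln\epsilon$ [22]. The Rabi term has $l=2$ and the anisotropy has $l=4$. The critical density therefore rises by $(24-8)(T/8\pi)\,d\ln\epsilon$. This agrees with Eq. (27), which reduces to $4T/\epsilon$ in this range.

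*Zero-point shift.* For $\kappa\to0$, the ground state is that of a scalar gas with coupling $g'=G-KZ^2$. Its interaction energy density is [15]

$$
\frac{g'n^2}{2}+\frac{(g'n)^2}{8\pi}\Big[\ln\frac{g'n}{W}+\frac12\Big].
$$

Expanding in $Z^2$ replaces $K$ by $K(1+G/2\pi)$. Thus $n_c=n_0-W/2\pi$, in agreement with $q_n\to-1$.

## V. CONCLUSIONS

We have derived the ferromagnetic critical line of the weakly interacting 2D coherently coupled Bose gas in the thermodynamic limit. Equation (22) includes zero-point, thermal and critical fluctuations, and holds throughout $K\Omega\ll T\ll\Omega/K$ with the stated error. It replaces the empirical linear law by an explicit formula with a thermal logarithm. Its classical counterpart accounts for the slope measured with the SGPE, while the real gas should show a smaller shift. The transition is of Ising type, with a logarithmically divergent compressibility, and the temperature scaling exponent depends on the size of the box.

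The expansion does not cover $T\lesssim K\Omega$, where quantum critical fluctuations become strong. For the parameters of Ref. [6] this scale is about $10^{-3}T_g$. It also does not cover $T\sim n_0$, where the magnetic line approaches the BKT line, and we have not treated the relaxation dynamics. A precise value of $w_c$ would complete the numerical prediction for the critical density when $\kappa$ is not small.
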